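# LIMIT LAWS OF A TRANSIENT DIFFUSION IN AN ARBITRARY LÉVY POTENTIAL

Claude

*Autonomous unpublished manuscript*

Let $X$ be a diffusion in a Lévy potential $\mathbb V$ which drifts to $-\infty$. Singh found the limit laws of its hitting times when $\mathbb V$ has no positive jumps. With no restriction on $\mathbb V$, we prove that the hitting times have a nondegenerate limit law if and only if $\int_0^\infty e^{\mathbb V_x}dx$ has a regularly varying truncated second moment of index less than $2$, and we compute the norming and the centering. We also determine all the limit laws of $X_t$ and, for every such potential, its order of growth. This settles Carmona's conjecture for general Lévy potentials: if $\mathbf E[e^{\kappa\mathbb V_1}]=1$ with $0<\kappa<1$, then $X_t/t^\kappa$ has a nondegenerate limit if and only if $\mathbb V$ is nonlattice and $\mathbf E[\mathbb V_1e^{\kappa\mathbb V_1}]<\infty$.

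**1. Introduction.** Given a càdlàg process $(\mathbb V_x,x\in\mathbb R)$ with $\mathbb V_0=0$, the diffusion in the potential $\mathbb V$ is the process $X$ which starts from $0$ and, conditionally on $\mathbb V$, has generator
$$\frac12e^{\mathbb V_x}\frac d{dx}\Big(e^{-\mathbb V_x}\frac d{dx}\Big).$$
We study $X_t$ and the hitting times $H(r)\overset{\rm def}=\inf\{t\ge0,X_t=r\}$ under the annealed probability $\mathbf P$.

For a drifted Brownian potential, the limit laws are due to Kawazu and Tanaka [10], Tanaka [19] and Hu, Shi and Yor [8]. They parallel the theorem of Kesten, Kozlov and Spitzer [12] on random walks in random environment. Carmona [4] computed the speed of $X$ in a Lévy potential in terms of
$$\Phi(\lambda)\overset{\rm def}=\log\mathbf E[e^{\lambda\mathbb V_1}]\in(-\infty,\infty].$$
His conjecture, in the form reported in [16], is that $X_t/t^\kappa$ has a nondegenerate limit when $\Phi(\kappa)=0$ for some $\kappa\in(0,1)$.

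Singh [16] proved this for potentials without positive jumps. For these he obtained the limit law of $H(r)$ for every value of the root $\kappa>0$, with an implicit centering when $\kappa=1$. Véchambre [20] later studied the local time in the same setting. Positive jumps can change the picture: in a drifted stable potential, $X_t$ grows like a power of $\log t$ and has an exponential limit law [17]. We know of no limit law covering general Lévy potentials, and of no converse. Our only hypothesis is the following.

ASSUMPTION 1.1. Almost surely:

(a) $\mathbb V_x\to-\infty$ as $x\to+\infty$, where $(\mathbb V_x,x\ge0)$ is a Lévy process;

(b) $\int_{-\infty}^0e^{\mathbb V_x}dx=\infty$.

Let $A(x)\overset{\rm def}=\int_0^xe^{\mathbb V_y}dy$ be the scale function and let $A\overset{\rm def}=A(+\infty)$. For a Lévy process, (a) is equivalent to $A<\infty$ (Theorem 1 of [2]). Thus, given (b), it says only that $X_t\to+\infty$. Throughout, $A'$ is a copy of $A$ independent of $\mathbb V$, and
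$$\Sigma(x)\overset{\rm def}=\mathbf E[A^2\mathbf 1_{\{A\le x\}}],\qquad\Psi(\lambda)\overset{\rm def}=\mathbf E\Big[\frac{\lambda A'}{(1+\lambda AA')^2}\Big].$$
We consider the following conditions.

- $(R_\kappa)$, for $0<\kappa\le2$: $\Sigma$ is regularly varying at infinity with index $2-\kappa$.
- $(R_0)$: $\Psi$ is slowly varying at $0$.

For $0<\kappa<2$, $(R_\kappa)$ means that $\mathbf P\{A>x\}$ is regularly varying with index $-\kappa$. By a theorem of Arista and Rivero [1], this is equivalent to the same property for $\mathbf P\{\sup_{y\ge0}\mathbb V_y>\log x\}$.

Let $\mathcal N$ be a standard Gaussian variable. The completely asymmetric stable variables are normalized as in [16], that is, for $u>0$,
$$\mathbf E[e^{-u\mathcal S^{\rm ca}_\kappa}]=e^{-u^\kappa/\cos(\pi\kappa/2)},\qquad\mathbf E[e^{-u\mathcal C^{\rm ca}}]=e^{(2/\pi)u\log u}.$$
We say that a family $(Y_r)$ *has a limit law* if, for some $a_r>0$ and $b_r\in\mathbb R$, $(Y_r-b_r)/a_r$ converges in law to a nonconstant real variable as $r\to\infty$.

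THEOREM 1.1. *$H(r)$ has a limit law if and only if $(R_\kappa)$ holds for some $\kappa\in(0,2]$.*

*In that case $\mathbf K\overset{\rm def}=\mathbf E[A^{\kappa-1}]$ is finite. If $\kappa>1$, put $\mathbf m\overset{\rm def}=2\mathbf E[A]=-2/\Phi(1)$. If $\kappa<2$, choose $a_r$ such that $r\mathbf P\{A>a_r\}\to1$. Then $(H(r)-b_r)/a_r$ converges in law to $\mathcal L$, where:*

(a) *If $0<\kappa<1$, then $b_r=0$ and*
$$\mathcal L=2\Big(\frac{\pi\kappa^2\mathbf K}{2\sin(\pi\kappa/2)}\Big)^{1/\kappa}\mathcal S^{\rm ca}_\kappa.$$

(b) *If $\kappa=1$, then $\mathcal L=\pi\mathcal C^{\rm ca}$ and*
$$b_r=2r\,\mathbf E[A\wedge a_r]+2a_r\big(\log(\pi/2)-2-\mathbf E[\log A]\big).$$

(c) *If $1<\kappa<2$, then $b_r=\mathbf mr$ and $\mathcal L$ is as in (a).*

(d) *If $\kappa=2$ and $\mathbf E[A^2]=\infty$, choose $a_r\to\infty$ with $a_r^2\sim r\Sigma(a_r)$. Then $b_r=\mathbf mr$ and $\mathcal L=\sqrt{8\mathbf m}\,\mathcal N$.*

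(e) *If $\mathbf E[A^2]<\infty$, that is, if $\Phi(2)<0$, then $a_r=\sqrt r$, $b_r=\mathbf mr$ and*
$$\mathcal L=\sqrt{\frac{8(\Phi(2)-4\Phi(1))}{\Phi(1)^3\Phi(2)}}\,\mathcal N.$$

The next theorem concerns the diffusion itself. Part (a) requires no regularity. We say that $X_t$ is *of order* $c_t$ if $\lim_{M\to\infty}\liminf_{t\to\infty}\mathbf P\{1/M\le X_t/c_t\le M\}=1$.

THEOREM 1.2. (a) *$X_t$ is of order $1/\Psi(2/t)$, and*
$$\lim_{\lambda\to0+}\ \sup_{r\ge0}\big|\mathbf E[e^{-\lambda H(r)}]-e^{-r\Psi(2\lambda)}\big|=0.$$

(b) *$X_t$ has a limit law if and only if $(R_\kappa)$ holds for some $\kappa\in[0,2]$.*

(c) *Assume $(R_\kappa)$. If $\kappa=0$, then $\Psi(2/t)X_t$ converges in law to an exponential variable with mean $1$. If $0<\kappa<1$, it converges in law to $(\mathcal S_\kappa^{\rm ca})^{-\kappa}/\cos(\pi\kappa/2)$. If $\kappa\ge1$, take $a_r$ continuous in Theorem 1.1, choose $d_t$ with $b_{d_t}=t$ and put $c_t=a_{d_t}d_t/t$. Then $(X_t-d_t)/c_t$ converges in law to $-\mathcal L$.*

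We now specialize to Cramér's condition. We call $\mathbb V$ *lattice* if $(\mathbb V_x,x\geq 0)$ lives on $\delta\mathbb Z$ for some $\delta>0$. Derivatives of $\Phi$ are taken from the left.

COROLLARY 1.1. *Suppose that $\Phi(\kappa)=0$ for some $\kappa>0$, so that $\Phi'(\kappa)=\mathbf E[\mathbb V_1e^{\kappa\mathbb V_1}]\in(0,\infty]$.*

(a) *If $\kappa>2$, Theorem 1.1(e) applies. If $\kappa=2$, Theorem 1.1(d) applies, and when $\Phi'(2)<\infty$ one may take $a_r^2=-r\log r/(\Phi(1)\Phi'(2))$.*

(b) *If $\kappa<2$, $\Phi'(\kappa)<\infty$ and $\mathbb V$ is nonlattice, then $(R_\kappa)$ holds and one may take $a_r=(\mathbf Kr/\Phi'(\kappa))^{1/\kappa}$. If moreover $\kappa=1$ and $\Phi''(1)<\infty$, one may take*
$$b_r=\frac{2r}{\Phi'(1)}\Big(\log\frac{\pi r}{2\Phi'(1)}+\frac{\Phi''(1)}{2\Phi'(1)}-2-2\mathbf E[\log A]\Big).$$

(c) *If $\kappa<2$, $\Phi'(\kappa)<\infty$ and $\mathbb V$ is lattice, then neither $H(r)$ nor $X_t$ has a limit law.*

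(d) *Let $\kappa<1$. If $\Phi'(\kappa)<\infty$, then $X_t$ is of order $t^\kappa$. Otherwise $X_t/t^\kappa\to\infty$ in probability.*

Parts (a) and (b) contain the main theorem of [16] and make its centering at $\kappa=1$ explicit. Parts (b)–(d), with Theorem 1.2, show that Carmona's conjecture holds exactly when $\mathbb V$ is nonlattice and $\Phi'(\kappa)<\infty$.

EXAMPLE 1.1. Let $0<\kappa<1$ and $\mathbb V_x=\tau_x-x/\sqrt\kappa$ for $x\geq0$, where $\tau$ is the driftless subordinator with Lévy measure $(2\sqrt\pi)^{-1}y^{-3/2}e^{-\kappa y}dy$. Then
$$\Phi(\lambda)=\sqrt\kappa-\sqrt{\kappa-\lambda}-\lambda/\sqrt\kappa\qquad(0\le\lambda\le\kappa),$$
so $\Phi(\kappa)=0$. We check in Section 7 that $\mathbf P\{A>x\}\sim\mathbf Kx^{-\kappa}/\sqrt{\pi\log x}$. Here it is $X_t/(t^\kappa\sqrt{\log t})$ that has a nondegenerate limit.

EXAMPLE 1.2. Suppose that $\mathbb V$ is nonlattice, that $\mathbb V_1$ is integrable with a convolution equivalent law of index $\kappa\in(0,2)$, and that $\Phi(\kappa)<0$. Rivero [15] showed that $\mathbf P\{A>x\}\sim-\mathbf E[A^\kappa]\,\Pi(\log x,\infty)/\Phi(\kappa)$, where $\Pi$ is the Lévy measure. Hence $H(r)$ has a $\kappa$-stable limit, although $\Phi$ has no positive root. At the other end, Theorem 1.2 shows that the potentials of [17] satisfy $(R_0)$.

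The proof in [16] uses the excursions of a generalized Ornstein–Uhlenbeck process, and relies on this process crossing levels upward continuously. We start instead from the quenched Laplace transform of $H(r)$, as in Kotani's formula (see [10]). A correlation inequality shows that its mean is an exponential function of $r$, up to a factor which tends to $1$ uniformly in $r$. An exact identity then compares the exponent with $\Psi$.

Section 2 describes the quenched transform and Section 3 estimates the annealed exponent. Sections 4 and 5 prove the two directions of Theorem 1.1. Section 6 contains the proof of Theorem 1.2, and Section 7 that of the corollary.

We write $\mathbf P_{\mathbb V}$ for the probability conditioned on $\mathbb V$, and $O_{\mathbf P}(1)$ for a family which is tight uniformly in its parameters. The constant $C$ may change from line to line.

**2. The process $D$.**

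2.1. *The quenched Laplace transform.* We use the usual construction (Section 2 of [16]): $A(X)$ is a Brownian motion $B$, independent of $\mathbb V$, time-changed by the inverse of $\int_0^te^{-2\mathbb V(A^{-1}(B_u))}du$. For $0\le r\le s$ and $\lambda>0$, set
$$T_{r,s}\overset{\rm def}=\frac12\int_0^{H(s)}\mathbf 1_{\{X_t\ge r\}}dt,$$
$$D_{r,s}\overset{\rm def}=1+\sum_{n\ge1}\lambda^n\int_{r<z_1<y_1<\dots<z_n<y_n<s}\ \prod_{i=1}^ne^{\mathbb V_{y_i}-\mathbb V_{z_i}}dz_i\,dy_i,$$
$$R_{r,s}\overset{\rm def}=\frac1{D_{r,s}}\int_r^se^{\mathbb V_y-\mathbb V_r}D_{y,s}\,dy.$$
A first index equal to $0$ is omitted. Isolating the last or the first pair $(z_i,y_i)$ gives
$$D_{r,s}=1+\lambda\iint_{r<z<y<s}D_{r,z}e^{\mathbb V_y-\mathbb V_z}dz\,dy=1+\lambda\iint_{r<z<y<s}e^{\mathbb V_y-\mathbb V_z}D_{y,s}\,dz\,dy.\tag{2.1}$$
In $D_s$, the configurations in which no interval $(z_i,y_i)$ contains $r$ contribute $D_rD_{r,s}$. The others contribute $\lambda\iint_{0<z<r<y<s}D_ze^{\mathbb V_y-\mathbb V_z}D_{y,s}\,dz\,dy$. Hence
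$$1\le\frac{D_s}{D_rD_{r,s}}\le1+\lambda\Xi_{r,s},\qquad\Xi_{r,s}\overset{\rm def}=\int_0^re^{\mathbb V_r-\mathbb V_z}dz\int_r^se^{\mathbb V_y-\mathbb V_r}dy.\tag{2.2}$$
By time reversal on $[0,r]$, $\Xi_{r,s}$ is stochastically smaller than $AA'$.

LEMMA 2.1. *We have $\mathbf E_{\mathbb V}[e^{-\lambda T_{r,s}}]=1/D_{r,s}$ and*
$$R_s=\int_0^se^{\mathbb V_y}D_y^{-2}dy.\tag{2.3}$$

PROOF. Put $\phi(A(x))=D_{r,x}$ for $x\ge r$, and $\phi=1$ on $(-\infty,A(r)]$. By (2.1), $\phi'$ is locally Lipschitz and $\phi''=\lambda e^{-2\mathbb V\circ A^{-1}}\mathbf 1_{[A(r),\infty)}\phi$ almost everywhere. By Itô's formula,
$$\phi(B_t)\exp\Big(-\frac\lambda2\int_0^te^{-2\mathbb V(A^{-1}(B_u))}\mathbf 1_{\{B_u\ge A(r)\}}du\Big)$$
is a bounded martingale until $B$ hits $A(s)$. Optional stopping gives the first claim.

By (2.1) again, both $s\mapsto D_s$ and $s\mapsto D_sR_s$ solve $(e^{-\mathbb V}u')'=\lambda e^{-\mathbb V}u$. The initial values of $(u,e^{-\mathbb V}u')$ are $(1,0)$ and $(0,1)$, respectively. Their Wronskian $e^{-\mathbb V_s}D_s^2\,\partial_sR_s$ therefore equals $1$, which is (2.3). □

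Let $Q(Y;L)\overset{\rm def}=\sup_x\mathbf P\{x\le Y\le x+L\}$. The Kolmogorov–Rogozin inequality (Chapter III of [14]) states that, for independent $Y_i$ and $0<l\le L$,
$$Q\Big(\sum_iY_i;L\Big)\le C\,\frac Ll\Big(\sum_i\big(1-Q(Y_i;l)\big)\Big)^{-1/2}.\tag{2.4}$$
We also set $\overline X_t\overset{\rm def}=\sup_{u\le t}X_u$, so that $\{\overline X_t\ge r\}=\{H(r)\le t\}$ for $r\geq0$.

LEMMA 2.2. (a) *Variables $T_{r,s}$ attached to intervals with disjoint interiors are independent, and $T_{r,s}$ has the law of $T_{s-r}$. Moreover,*
$$H(r)=2T_r+O_{\mathbf P}(1),\qquad T_s=T_r+T_{r,s}+O_{\mathbf P}(1).$$

(b) *For each $L>0$, $Q(H(r);L)\to0$ as $r\to\infty$.*

(c) *With $\varepsilon(L)\overset{\rm def}=1-\mathbf E[A(L)/A]$, which tends to $0$ as $L\to\infty$, we have for $r,t,L\ge0$*
$$\mathbf P\{\overline X_t\ge r+L\}-\varepsilon(L)\le\mathbf P\{X_t\ge r\}\le\mathbf P\{\overline X_t\ge r\}.$$

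PROOF. (a) These variables are independent under $\mathbf P_{\mathbb V}$, by the strong Markov property. By Lemma 2.1, the quenched law of $T_{r,s}$ is a function of the increments of $\mathbb V$ on $[r,s]$. This gives the first sentence. Next, $H(r)-2T_r$ is at most the total time spent below $0$, which is finite. Finally, $T_s-T_r-T_{r,s}$ is nonnegative, and its quenched mean is $\Xi_{r,s}$, as one sees by differentiating Lemma 2.1 at $\lambda=0$.

(b) Start the diffusion from an integer $i\ge1$. Consider the event that it stays in $(i-1,i+1)$ until time $3L$, and the event that it leaves this interval through $i+1$ before time $L$. Let $\pi_i>0$ be the smaller of their quenched probabilities. The $\pi_{2i}$ are i.i.d., so $\sum\pi_i=\infty$ a.s. Under $\mathbf P_{\mathbb V}$, the variables $H(i+1)-H(i)$ are independent and satisfy $1-Q(\cdot\,;L)\ge\pi_i$. Apply (2.4) under $\mathbf P_{\mathbb V}$ and take expectations.

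(c) The quenched probability of returning to $r$ after $H(r+L)$ is $(A-A(r+L))/(A-A(r))$, whose mean is $\varepsilon(L)$. □

2.2. *A correlation inequality.*

LEMMA 2.3. *Let $F$ and $G$ be nonnegative, coordinatewise nonincreasing Borel functions of finitely many of the variables $D_{r,s}$, $\Xi_{r,s}$, $R_s$ and $A/R_s$. Then $\mathbf E[FG]\ge\mathbf E[F]\mathbf E[G]$.*

PROOF. The claim is that these variables are associated. Nondecreasing functions of independent variables are associated, and association is preserved by convergence in law [6]. We may therefore replace $A$ by $A(N)$, with $N$ large, and then $\mathbb V_x$ by $\mathbb V_{\lceil nx\rceil/n}$. It remains to see that each variable is nondecreasing in each increment of this step function.

This is clear for $D$ and $\Xi$. As $x$ decreases from $s$ to $0$, the quantity $R_{x,s}$ starts from $0$ and solves $-\partial_xR=1-\lambda R^2$ between grid points, by (2.1). At a grid point it is multiplied by the exponential of the increment. These operations preserve order, which settles the case of $R_s$.

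Lastly, by (2.3), $R_s/A(N)$ is the mean of the nonincreasing function $y\mapsto D_y^{-2}\mathbf 1_{\{y\le s\}}$ under the probability $e^{\mathbb V_y}dy/A(N)$ on $[0,N]$. Raising an increment lowers the function and moves the probability stochastically to the right. Thus $A(N)/R_s$ does not decrease. □

2.3. *Facts about $A$.* The next two facts can be found in [1]. First, if $\phi$ is locally absolutely continuous and $\phi(0)=0$, then
$$\mathbf E[\phi(A)]=\int_0^\infty\mathbf E[e^{\mathbb V_x}\phi'(e^{\mathbb V_x}A')]\,dx,\tag{2.5}$$
provided $\phi'\ge0$ or the right side converges absolutely. (Differentiate $x\mapsto\phi(A-A(x))$.) Second, $\mathbf E[A^p]<\infty$ for $-1<p\le0$, while for $p>0$ this holds if and only if $\Phi(p)<0$. In the latter case,
$$\mathbf E[A^\zeta]=-\zeta\,\mathbf E[A^{\zeta-1}]/\Phi(\zeta)\qquad\text{for }\Re\zeta=p.\tag{2.6}$$

LEMMA 2.4. *If $0<\kappa\le2$ and $\mathbf E[A^{\kappa-1}]<\infty$, then $\mathbf E[A^{\zeta-1}]\ne0$ whenever $\Re\zeta=\kappa$.*

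PROOF. Patie and Savov (Theorem 2.4 of [13]) proved that, for $0<\Re\zeta<1$,
$$\mathbf E[A^{\zeta-1}]=\phi_-(0)\,\Gamma(\zeta)\,W_-(1-\zeta)/W_+(\zeta).$$
Here $\phi_\pm$ are Bernstein functions with $\phi_-(0)>0$. The Bernstein-gamma functions $W_\pm$ are holomorphic and zero-free on $\{\Re\zeta>0\}$, and satisfy $W_\pm(\zeta+1)=\phi_\pm(\zeta)W_\pm(\zeta)$. This gives the case $\kappa<1$. Writing $W_-(1-\zeta)=W_-(2-\zeta)/\phi_-(1-\zeta)$ gives the case $\kappa=1$ by continuity. The case $\kappa>1$ follows from (2.6). □

**3. The annealed exponent.** Set $f_\lambda(r)\overset{\rm def}=\mathbf E[e^{-\lambda T_r}]=\mathbf E[1/D_r]$ and
$$h_\lambda(\rho)\overset{\rm def}=\mathbf E\Big[\frac1{1+\lambda\rho A}\Big],\qquad k_\lambda(\rho)\overset{\rm def}=\mathbf E\Big[\frac{\lambda A}{(1+\lambda\rho A)^2}\Big],\qquad\gamma(\lambda)\overset{\rm def}=\mathbf E\Big[\frac1{1+\lambda AA'}\Big].$$
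Thus $\Psi(\lambda)=\mathbf E[k_\lambda(A)]$, and $\gamma(\lambda)=\mathbf E[h_\lambda(A)]\to1$ as $\lambda\to0$.

3.1. *The first order.*

PROPOSITION 3.1. *There is a positive, concave, nondecreasing function $\psi$ with $\psi(0+)=0$ such that*
$$e^{-r\psi(\lambda)}\le f_\lambda(r)\le e^{-r\psi(\lambda)}/\gamma(\lambda)\qquad\text{for all }r\ge0,\ \lambda>0.\tag{3.1}$$

PROOF. By (2.2) and Lemma 2.3,
$$\gamma(\lambda)f_\lambda(r)f_\lambda(s)\le f_\lambda(r+s)\le f_\lambda(r)f_\lambda(s).\tag{3.2}$$
So $\psi(\lambda)\overset{\rm def}=-\lim_r r^{-1}\log f_\lambda(r)$ exists, and it is concave and nondecreasing. Since $f_\lambda$ is submultiplicative and $\gamma(\lambda)f_\lambda$ is supermultiplicative, (3.1) holds. Taking $r=1$ gives the remaining claims. □

PROPOSITION 3.2. *We have $\psi(\lambda)\sim\Psi(\lambda)$ as $\lambda\to0$.*

We need two lemmas on the tilted expectation $\widehat{\mathbf E}_s[F]\overset{\rm def}=\mathbf E[F/D_s]/f_\lambda(s)$.

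LEMMA 3.1. *Let $\phi\ge0$ be nonincreasing on $(0,\infty)$. Then $\widehat{\mathbf E}_s[\phi(R_s)]\ge\mathbf E[\phi(A)]$ for all $s>0$. If moreover $\rho^2\phi(\rho)$ is nondecreasing, then*
$$\widehat{\mathbf E}_s[\phi(R_s)]\le(1+\eta(\lambda))\,\mathbf E[\phi(A)]\qquad\text{for }s\ge L(\lambda).$$
*Here $L(\lambda)$ and $\eta(\lambda)$ do not depend on $\phi$, and $\eta(\lambda)\to0$ as $\lambda\to0$.*

PROOF. The first inequality follows from Lemma 2.3 and $R_s\le A$. For $s\ge L$ we have $R_s\ge R_L$ and $D_s\ge D_{L,s}$. By independence and (3.2),
$$\widehat{\mathbf E}_s[\phi(R_s)]\le\mathbf E[\phi(R_L)]\frac{f_\lambda(s-L)}{f_\lambda(s)}\le\frac{\mathbf E[\phi(R_L)]}{\gamma(\lambda)f_\lambda(L)}.$$
Since $\phi(A)\ge\phi(R_L)(R_L/A)^2$, Lemma 2.3 also gives
$$\mathbf E[\phi(A)]\ge\mathbf E[\phi(R_L)]\,\mathbf E[(R_L/A)^2].$$
By (2.3), $\gamma(\lambda)f_\lambda(L)\mathbf E[(R_L/A)^2]$ tends to $\mathbf E[(A(L)/A)^2]$ as $\lambda\to0$. This limit tends to $1$ as $L\to\infty$. It suffices to let $L(\lambda)$ grow slowly enough. □

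LEMMA 3.2. *Let $\theta_\lambda(s)\overset{\rm def}=\widehat{\mathbf E}_s[k_\lambda(R_s)]/\widehat{\mathbf E}_s[h_\lambda(R_s)]$. Then*
$$\psi(\lambda)=\lim_{r\to\infty}\frac1r\int_0^r\theta_\lambda(s)\,ds.$$

PROOF. Let $Z_x\overset{\rm def}=e^{\mathbb V_x}(A'+\int_0^xe^{-\mathbb V_z}dz)$. By time reversal, $Z_x$ has the law of $A(x)+e^{\mathbb V_x}A'$, which is that of $A$. It is independent of the increments of $\mathbb V$ after $x$. For $0\le x\le r$, put
$$N_x\overset{\rm def}=D_{x,r}(1+\lambda Z_xR_{x,r})=D_{x,r}+\lambda\Big(A'+\int_0^xe^{-\mathbb V_z}dz\Big)\int_x^re^{\mathbb V_y}D_{y,r}\,dy.$$
This is absolutely continuous in $x$, and $N_r=1$. By (2.1), $\partial_xD_{x,r}=-\lambda D_{x,r}R_{x,r}$, whence $\partial_xN_x=-\lambda Z_xD_{x,r}$. Therefore
$$\frac1{N_0}=1-\int_0^r\frac{\lambda Z_x}{D_{x,r}(1+\lambda Z_xR_{x,r})^2}\,dx.$$
Take expectations and set $s=r-x$. The function $g(r)\overset{\rm def}=f_\lambda(r)\widehat{\mathbf E}_r[h_\lambda(R_r)]$ then satisfies $g(r)=1-\int_0^r\theta_\lambda(s)g(s)ds$. Hence $g(r)=\exp(-\int_0^r\theta_\lambda)$. By Lemma 3.1, $\gamma(\lambda)f_\lambda\le g\le f_\lambda$, and the result follows. □

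PROOF OF PROPOSITION 3.2. The function $k_\lambda$ satisfies both hypotheses of Lemma 3.1, and $\gamma(\lambda)\le\widehat{\mathbf E}_s[h_\lambda(R_s)]\le1$. So, for $s\ge L(\lambda)$,
$$\Psi(\lambda)\le\theta_\lambda(s)\le(1+\eta(\lambda))\Psi(\lambda)/\gamma(\lambda).$$
By Lemma 3.2, $\psi(\lambda)$ satisfies the same bounds. □

3.2. *The second order.* Centering requires a finer estimate, which we express in terms of
$$q(\lambda)\overset{\rm def}=\mathbf E\Big[\frac{(\lambda A)^2}{(1+\lambda A)^3}\Big].$$
For $t,u>0$, the definitions give
$$k_\lambda'(t)=-2q(\lambda t)/t^2,\qquad\Psi(u\lambda)=u\,\mathbf E[k_\lambda(uA)],\tag{3.3}$$
$$\min(t^2,1/t)\le q(\lambda t)/q(\lambda)\le\max(t^2,1/t).\tag{3.4}$$
Suppose that $\mathbf E[A^p]<\infty$ for some $p\in(0,1]$, and define
$$w(t)\overset{\rm def}=\max(t^{p/2},t^{2p}),\qquad q^*(\lambda)\overset{\rm def}=\sup_{t>0}q(\lambda t)/w(t).$$
The supremum is finite because $q(\lambda)\le\lambda^{p/2}\mathbf E[A^{p/2}]$. When $p=1$, it may be restricted to $t\le1$, by (3.4). The submultiplicativity of $w$ and the choice $t=1/\lambda$ give, respectively,
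$$q^*(\lambda t)\le w(t)q^*(\lambda),\qquad\text{and}\qquad q^*(\lambda)\ge q(1)\lambda^{2p}\ \text{ for }\lambda\le1.\tag{3.5}$$

PROPOSITION 3.3. *If $0<p\le1$ and $\mathbf E[A^p]<\infty$, then, as $\lambda\to0$,*
$$\psi(\lambda)=\Psi(\lambda)+\begin{cases}o(q^*(\lambda)),&\text{if }p<1,\\ \mathbf E[A]^3\lambda^2+o(q^*(\lambda)),&\text{if }p=1.\end{cases}$$
*If $\mathbf E[A^2]=\infty$, then $\psi=\Psi+o(q^*)$ in both cases.*

PROOF. By Lemma 3.2, it is enough to prove the expansion for $\theta_\lambda(s)$, uniformly in $s\ge L(\lambda)$. All the estimates below are uniform in this sense. By Lemma 3.1,
$$G(t)\overset{\rm def}=\widehat{\mathbf P}_s\{R_s\le t\}-\mathbf P\{A\le t\}\in\big[0,\mathbf P\{A>t\}\big].$$
For smooth nonincreasing $\phi\geq0$, we have $\widehat{\mathbf E}_s[\phi(R_s)]=\mathbf E[\phi(A)]+\int_0^\infty G|\phi'|$. Lemma 3.1 with $\phi(\rho)=\rho^{p/2-1}$ thus shows that $\int_0^\infty G(t)t^{p/2-2}dt\to0$. Since also $\int_1^\infty\mathbf P\{A>t\}t^{2p-2}dt<\infty$, we obtain
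$$I\overset{\rm def}=\int_0^\infty G(t)\frac{w(t)}{t^2}\,dt\longrightarrow0.$$
By (3.3),
$$0\le\widehat{\mathbf E}_s[k_\lambda(R_s)]-\Psi(\lambda)\le2Iq^*(\lambda)=o(q^*(\lambda)).$$

We turn to the denominator of $\theta_\lambda(s)$. If $p<1$, dominated convergence gives $1-\gamma(\lambda)=o(\lambda^p)$, and $x/(1+x)^2\le x^p$ gives
$$\Psi(\lambda)\le\lambda^p\,\mathbf E[A^p]\,\mathbf E[A^{p-1}].\tag{3.6}$$
So $\theta_\lambda(s)=\Psi(\lambda)+o(q^*(\lambda))+o(\lambda^{2p})$, and (3.5) concludes.

If $p=1$, then $w(t)\ge t^2$ and $|h'_\lambda|\le\lambda\mathbf E[A]$. Hence
$$\widehat{\mathbf E}_s[h_\lambda(R_s)]=\gamma(\lambda)+O(\lambda I)=1-\mathbf E[A]^2\lambda+o(\lambda).$$
We conclude from $\Psi(\lambda)\sim\mathbf E[A]\lambda$ and (3.5). Finally, if $\mathbf E[A^2]=\infty$, then $\lambda^2=o(q(\lambda))$. □

**4. Convergence of the hitting times.** We have $q(1/x)=x\int(x+y)^{-3}d\Sigma(y)$. By Karamata's theorem for Stieltjes transforms (Theorem 1.7.4 of [3]), for $0<\kappa\le2$,
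$$(R_\kappa)\iff q\text{ is regularly varying at }0\text{ with index }\kappa.\tag{4.1}$$
In that case $2q(1/x)\sim\Gamma(1+\kappa)\Gamma(3-\kappa)\Sigma(x)/x^2$. For $\kappa<2$ we also have $(2-\kappa)\Sigma(x)\sim\kappa x^2\mathbf P\{A>x\}$. Thus
$$2q(1/x)\sim\begin{cases}\kappa\Gamma(1+\kappa)\Gamma(2-\kappa)\mathbf P\{A>x\},&\text{if }\kappa<2,\\2\Sigma(x)/x^2,&\text{if }\kappa=2.\end{cases}\tag{4.2}$$

Let $n$ be a bounded positive function on $(0,\infty)$, regularly varying at $0$ with index $\kappa$. Potter's bounds (Theorem 1.5.6 of [3]) give, for each $\varepsilon>0$,
$$n(\lambda t)\le C\max(t^{\kappa-\varepsilon},t^{\kappa+\varepsilon})\,n(\lambda)\qquad\text{for all }t>0\text{ and all small }\lambda.\tag{4.3}$$
In this section and the next, we take
$$p=3\kappa/4\ \text{ if }\kappa\le1,\qquad p=1\ \text{ if }\kappa>1.$$
Then (4.3) implies
$$n(\lambda t)\le Cw(t)n(\lambda),\qquad\text{where we require }t\le1\text{ if }p=1.\tag{4.4}$$

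PROOF OF THEOREM 1.1, DIRECT PART. Assume $(R_\kappa)$. Then $A$ has moments of all orders in $(-1,\kappa)$, so $\mathbf K<\infty$. Moreover, $q^*=O(q)$ by (4.4).

By Lemma 2.2(a), we may replace $H(r)$ by $2T_r$. If $\mathbf E[e^{-uY_r}]\to\mathbf E[e^{-uY}]<\infty$ for all $u>0$, then $Y_r\to Y$ in law: tilt the laws by $e^{-y}$ and use the continuity theorem for moment generating functions. In view of (3.1), we therefore only have to show that
$$\frac{ub_r}{2a_r}-r\psi\Big(\frac u{a_r}\Big)\longrightarrow\log\mathbf E[e^{-u\mathcal L/2}]\qquad\text{for }u>0.\tag{4.5}$$

*Cases* (a), (c) *and* (d). By (3.3),
$$\Psi(\lambda)=2\mathbf E\int_A^\infty\frac{q(\lambda t)}{t^2}dt,\qquad\text{and, if }\kappa>1,\quad\Psi(\lambda)=\lambda\mathbf E[A]-2\mathbf E\int_0^A\frac{q(\lambda t)}{t^2}dt.\tag{4.6}$$
By dominated convergence, justified by (4.3), $\Psi(\lambda)$ (if $\kappa<1$) or $\Psi(\lambda)-\lambda\mathbf E[A]$ (if $\kappa>1$) is equivalent to $2\mathbf Kq(\lambda)/(1-\kappa)$. By Proposition 3.3, the same holds for $\psi$. By (4.2), the left side of (4.5) tends to $-\pi\kappa^2\mathbf Ku^\kappa/\sin(\pi\kappa)$ if $\kappa<2$, and to $2\mathbf Ku^2=\mathbf mu^2$ if $\kappa=2$. These are the required values.

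*Case* (b). Now $2q(1/x)\sim\mathbf P\{A>x\}$. By (3.3) and (4.3),
$$\Psi(u\lambda)=uk_\lambda(1)-2u\,\mathbf E\int_1^{uA}\frac{q(\lambda t)}{t^2}dt=uk_\lambda(1)-2uq(\lambda)\big(\log u+\mathbf E[\log A]+o(1)\big).$$
Let $\phi(y)=y(1+y)^{-2}-y\wedge1$. Then $|\phi'(y)|\le C\min(y,y^{-2})$ and $\int_0^\infty\phi'(y)y^{-1}dy=-2$. By (4.3),
$$k_{1/x}(1)-\frac{\mathbf E[A\wedge x]}x=\int_0^\infty\phi'(y)\mathbf P\{A>xy\}dy\sim-2\mathbf P\{A>x\}.$$
With Proposition 3.3, the left side of (4.5) tends to $u\log(\pi u/2)$, as required.

*Case* (e). By (2.6), $m_1\overset{\rm def}=\mathbf E[A]=-1/\Phi(1)$ and $m_2\overset{\rm def}=\mathbf E[A^2]=2/(\Phi(1)\Phi(2))$. Since $q(\lambda)\sim m_2\lambda^2$, Proposition 3.3 and (4.6) give
$$\psi(\lambda)=m_1\lambda-(2m_1m_2-m_1^3)\lambda^2+o(\lambda^2).$$
So (4.5) holds with $\mathcal L$ centered Gaussian of variance $16m_1m_2-8m_1^3$, which is the stated value. □

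**5. The converse.** Suppose that $H(r)$ has a limit law. By Lemma 2.2(b), the norming tends to infinity. By Lemma 2.2(a), there are then $a_r\to\infty$ and $b_r$ such that
$$Y_r\overset{\rm def}=(T_r-b_r)/a_r\xrightarrow[r\to\infty]{\rm law}Y,$$
with $Y$ nonconstant. We assume that $\mathbf E[A^2]=\infty$, since otherwise $(R_2)$ holds.

LEMMA 5.1. *For some $\kappa\in(0,2]$, $a_r$ is equivalent to a regularly varying function of index $1/\kappa$. Moreover, $\mathbf E[A^p]<\infty$, with $p$ as in Section 4.*

PROOF. By Lemma 2.2(a), for each integer $j\geq1$, $(T_{jr}-jb_r)/a_r$ converges to the sum of $j$ independent copies of $Y$. By the convergence of types theorem, $Y$ is stable with some index $\kappa$, and
$$a_{jr}/a_r\to j^{1/\kappa},\qquad b_{2r}=2b_r+O(a_r).$$
If $s\ge r\to\infty$, Lemma 2.2(a) gives $|\mathbf E[e^{iT_s/a_r}]|\le|\mathbf E[e^{iT_r/a_r}]|+o(1)$. As $|\mathbf E[e^{ivY}]|=e^{-c|v|^\kappa}$ with $c>0$, this forces $\liminf a_s/a_r\ge1$. Comparing with rational ratios, we get $a_s/a_r\to t^{1/\kappa}$ whenever $s/r\to t>0$. Thus $a_r\sim a_{\lfloor r\rfloor}$, and the latter is regularly varying.

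Let $p'=1$ if $\kappa>1$, and $p<p'<\kappa$ otherwise. We have $2^{-j}|b_{2^j}|\le C+C\sum_{i<j}2^{-i}a_{2^i}$. Hence $T_r/r^{1/p'}$ is tight along $r=2^j$. By (3.1) and the monotonicity of $\psi$, we get $\psi(\lambda)=O(\lambda^{p'})$, and so $\Psi(\lambda)=O(\lambda^{p'})$.

If $\kappa>1$, Fatou's lemma gives $\mathbf E[A]<\infty$. Otherwise we conclude from
$$\mathbf P\{x<A\le2x\}\,\mathbf E[(1+2A)^{-2}]\le\Psi(1/x)=O(x^{-p'}).\qquad\square$$

We may now take $a_r$ continuous and increasing. Define $n$ by $n(1/a_r)=1/r$ for $r\ge1$, and $n=1$ on $[1/a_1,\infty)$. It is regularly varying at $0$ with index $\kappa$.

For $u>1$, put $\Delta_u(\lambda)\overset{\rm def}=u\psi(\lambda)-\psi(u\lambda)$. By (3.1), the variable $W_{r,\lambda}\overset{\rm def}=e^{-\lambda T_r}/f_\lambda(r)$, which has mean $1$, satisfies
$$\log\mathbf E[W_{r,\lambda}^u]=r\Delta_u(\lambda)+o(1)\qquad\text{as }\lambda\to0,\text{ uniformly in }r.\tag{5.1}$$
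Proposition 3.3, (3.3) and (3.5) give
$$\Delta_u(\lambda)=2u\,\mathbf E\int_A^{uA}\frac{q(\lambda t)}{t^2}dt+o(q^*(\lambda)).\tag{5.2}$$
Note that $\mathbf E\int_A^{uA}w(t)t^{-2}dt\le C\,\mathbf E[A^{p/2-1}+A^{2p-1}]<\infty$. Together with (3.4), this shows that, for some $c_1>0$,
$$\Delta_u=O(q^*),\qquad\Delta_2\ge c_1q-o(q^*).\tag{5.3}$$

LEMMA 5.2. *We have $q^*(\lambda)=O(n(\lambda))$ as $\lambda\to0$.*

PROOF. Suppose that $\lambda_j\to0$ and $q^*(\lambda_j)/n(\lambda_j)\to\infty$. Choose $t_j$, with $t_j\le1$ if $p=1$, such that $\mu_j=\lambda_jt_j$ satisfies $2q(\mu_j)\ge w(t_j)q^*(\lambda_j)$. By (3.5) and (4.4),
$$q^*(\mu_j)\le2q(\mu_j),\qquad q(\mu_j)/n(\mu_j)\to\infty.$$
As $q\le1$, we get $\mu_j\to0$. Put $r_j=1/q(\mu_j)$. Then $r_j\to\infty$ and $n(\mu_j)/n(1/a_{r_j})\to0$, so $\mu_ja_{r_j}\to0$.

Hence $W_j=W_{r_j,\mu_j}$ is a deterministic multiple of $\exp(-\mu_ja_{r_j}Y_{r_j})$, which tends to $1$ in probability. By (5.1) and (5.3), $\mathbf E[W_j^4]$ is bounded. Since $\mathbf E[W_j]=1$, it follows that $W_j\to1$ in $L^2$. But (5.1) and (5.3) also give $\liminf\mathbf E[W_j^2]\ge e^{c_1}>1$, a contradiction. □

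PROOF OF THEOREM 1.1, CONVERSE PART. By Lemma 5.2, (5.1) and (5.3), each moment of $W_{r,1/a_r}=e^{-Y_r}/\mathbf E[e^{-Y_r}]$ is bounded. The factors $1/\mathbf E[e^{-Y_r}]$ are bounded by Fatou's lemma. By uniform integrability, any limit point $\beta$ of these factors satisfies $\mathbf E[\beta e^{-Y}]=1$. So $W_{r,1/a_r}$ converges in law, with all its moments, to $e^{-Y}/\mathbf E[e^{-Y}]$. By (5.1),
$$\frac{\Delta_u(\lambda)}{n(\lambda)}\xrightarrow[\lambda\to0]{}d(u)\overset{\rm def}=\log\frac{\mathbf E[e^{-uY}]}{\mathbf E[e^{-Y}]^u}\in(0,\infty).\tag{5.4}$$

By (3.4) and Lemma 5.2, every sequence $\lambda\to0$ has a subsequence along which $q(\lambda t)/n(\lambda)\to t^\kappa\chi(t)$ for all $t>0$, with $\chi$ bounded and continuous. Apply (5.2) and (5.4) at the point $v\lambda$. Dominated convergence gives
$$\frac{d(u)}{2u}=\mathbf E\int_A^{uA}\chi(vt)t^{\kappa-2}dt=\int_1^uz^{\kappa-2}\,\mathbf E[A^{\kappa-1}\chi(vzA)]\,dz$$
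for all $v>0$ and $u>1$. Letting $u\downarrow1$, we find that $\mathbf E[A^{\kappa-1}\chi(vA)]$ equals $c_2\overset{\rm def}=d'(1+)/2$ for every $v$. This constant is positive because $d>0$.

In logarithmic coordinates, the bounded continuous function $\chi-c_2/\mathbf E[A^{\kappa-1}]$ is therefore annihilated by convolution with a finite measure. By Lemma 2.4, the Fourier transform of this measure has no zero. Wiener's Tauberian theorem, applied after a further convolution with a Gaussian density, shows that the function vanishes. Thus $q(\lambda)/n(\lambda)\to c_2/\mathbf E[A^{\kappa-1}]$, and $(R_\kappa)$ follows from (4.1). □

**6. Limit laws of the diffusion.** Since $X_t\to\infty$, Lemma 2.2(c) allows us to exchange $X_t$ and $\overline X_t$ whenever the norming tends to infinity.

PROOF OF THEOREM 1.2(a) AND (c). The uniform estimate in (a) follows from Lemma 2.2(a) and Propositions 3.1 and 3.2. Take $r=x/\Psi(2/t)$. Markov's inequality gives
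$$\mathbf P\{H(r)\le t\}\le e^{1-x}+o(1),\qquad\mathbf P\{H(r)>t\}\le\frac{1-e^{-x}}{1-e^{-1}}+o(1),$$
which completes (a).

Under $(R_\kappa)$ with $0\le\kappa<1$, $\Psi$ is regularly varying with index $\kappa$ (by Section 4 if $\kappa>0$). With the same $r$, we get $\mathbf E[e^{-uH(r)/t}]\to e^{-xu^\kappa}$. So $\mathbf P\{H(r)\le t\}$ tends to $e^{-x}$ if $\kappa=0$, and to $\mathbf P\{x\cos(\pi\kappa/2)(\mathcal S^{\rm ca}_\kappa)^\kappa\le1\}$ otherwise.

Let $\kappa\ge1$. Then $a_r=o(b_r)$ and, for $s\sim r$,
$$b_s-b_r=(1+o(1))(s-r)b_r/r+o(a_r).$$
This is clear if $\kappa>1$. If $\kappa=1$, it follows from $x\mathbf P\{A>x\}=o(\mathbf E[A\wedge x])$ and $r\int_{a_r}^{a_s}\mathbf P\{A>x\}dx=o(a_r)$. Hence $s=d_t+xc_t$ satisfies $s\sim d_t$ and $b_s=t+(x+o(1))a_s$. Consequently $\mathbf P\{H(s)\le t\}\to\mathbf P\{-\mathcal L\ge x\}$. □

It remains to prove necessity in (b). Step 3 below is the argument of Darling and Kac [5]. Centered limit laws for occupation times were studied by Kesten [11].

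PROOF OF THEOREM 1.2(b). Suppose that $(X_t-d_t)/c_t\to\xi$ in law, with $\xi$ nonconstant.

*Step 1: $c_t\to\infty$.* By Lemma 2.2(c), for $r\geq0$,
$$\mathbf P\{r\le X_t<r+M\}\le\mathbf P\{H(r)\le t<H(r+M+L)\}+\varepsilon(L).$$
For fixed $M$ and $L$, the family $H(r+M+L)-H(r)$ is tight by Lemma 2.2(a). By Lemma 2.2(b), the probability on the right tends to $0$ as $r\to\infty$, uniformly in $t$. Since $X_t\to\infty$, we get $Q(X_t;M)\to0$. So $c_t\to\infty$, and $(\overline X_t-d_t)/c_t\to\xi$.

*Step 2: a dichotomy.* Put $\omega(t)\overset{\rm def}=\psi(4/t)/\psi(2/t)\in[1,2]$. By concavity, every sequence $t\to\infty$ has a subsequence along which $\psi(2u/t)/\psi(2/t)\to\varphi(u)$ for all $u>0$. By (3.1), the Laplace transform of $H(x/\psi(2/t))/t$ then tends to $e^{-x\varphi}$ for each $x>0$. So $\varphi$ is the exponent of a possibly killed subordinator $\sigma$. The limit points of $\mathbf P\{\psi(2/t)\overline X_t\ge x\}$ lie between $\mathbf P\{\sigma_x<1\}$ and $\mathbf P\{\sigma_x\le1\}$.

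If $\varphi(2)=2$, then $\sigma_x=x$. Hence $\psi(2/t)\overline X_t\to1$ in probability, and $d_t/c_t\to\infty$.

If $\varphi(2)<2$, then $\sigma$ jumps or is killed, so $\mathbf P\{\sigma_x>1\}>0$ for all $x>0$. Any limiting distribution of $\psi(2/t)\overline X_t$ thus has $0$ in its support, and it lives on $(0,\infty)$ by part (a). By convergence of types, $d_t/c_t\to\xi_0\overset{\rm def}=-\inf\operatorname{supp}\xi$, which is finite.

We cannot have $\liminf\omega<2=\limsup\omega$. Indeed, $\omega$ is continuous, so it would take each value $2-1/j$, for $j$ large, at arbitrarily large times. A diagonal sequence would then satisfy both $\omega(t)\to2$ and $d_t/c_t\to\xi_0$. Thus either $\limsup\omega<2$ or $\omega\to2$.

*Step 3: the case $\limsup\omega<2$.* Here $\overline X_t/c_t\to\xi'\overset{\rm def}=\xi+\xi_0>0$, and $c_t\psi(2/t)$ stays bounded away from $0$ and $\infty$. We replace $c_t$ by the equivalent nondecreasing function defined by $\mathbf E[e^{-\overline X_t/c_t}]=\mathbf E[e^{-\xi'}]$.

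Let $\mathbf e$ be an independent exponential variable with mean $1$. Since $\mathbf P\{\overline X_{\mathbf e/\lambda}\ge r\}=\mathbf E[e^{-\lambda H(r)}]$, the variable $\psi(2\lambda)\overline X_{\mathbf e/\lambda}$ converges in law to $\mathbf e$ as $\lambda\to0$. Let $g$ be a Helly limit of the functions $u\mapsto\psi(2\lambda)c_{u/\lambda}$. It is positive and finite, and $g(\mathbf e)\xi'$, with independent factors, has the law of $\mathbf e$. Therefore
$$\mathbf E[g(\mathbf e)^{iv}]\,\mathbf E[(\xi')^{iv}]=\Gamma(1+iv)\ne0\qquad(v\in\mathbb R).$$
This determines the law of $g(\mathbf e)$, hence the nondecreasing function $g$ outside a countable set. So $\psi(2\lambda)c_{u/\lambda}\to g(u)$ outside that set. For each $v>0$ and a suitable $u$, we deduce that $\psi(2v\lambda)/\psi(2\lambda)\to g(uv)/g(u)$.

Thus $\psi$ is regularly varying, with index in $[0,1)$. If the index is $0$, then $(R_0)$ holds. Otherwise (3.1) shows that $H(r)$ has a stable limit law, and Theorem 1.1 applies.

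*Step 4: the case $\omega\to2$.* Here $d_t/c_t\to\infty$. Given $r$, let $t$ be a median of $H(r)$. Then $r$ is a median of $\overline X_t$. So $y_r\overset{\rm def}=(r-d_t)/c_t$ is bounded as $r\to\infty$, and $c\overset{\rm def}=c_t=o(r)$. Let $\mu$ be a median of $2T_c$ and let $\ell\overset{\rm def}=\inf\{L,\,Q(H(r);L)\ge1/2\}$. By Lemma 2.2(b), $\ell\to\infty$.

Fix $x>0$ and an integer $j$. Up to $O_{\mathbf P}(1)$, $H(r)$ is the sum of $j$ independent copies of $2T_{xc}$ and of a further independent variable. The sum of the $j$ copies therefore satisfies $Q(\cdot\,;3\ell)\ge1/2-o(1)$. Since $j$ is arbitrary, (2.4) gives $Q(2T_{xc};\varepsilon\ell)\to1$ for every $\varepsilon>0$. In other words, $2T_{xc}$ is within $o_{\mathbf P}(\ell)$ of its median.

By Lemma 2.2(a), this median is $x\mu+o(\ell)$ for rational $x>0$. Hence $H(r+xc)=H(r)+x\mu+o_{\mathbf P}(\ell)$ for every rational $x$ of either sign. So
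$$\mathbf P\{t-H(r)+o_{\mathbf P}(\ell)\ge x\mu\}=\mathbf P\{(\overline X_t-d_t)/c_t\ge y_r+x\}.\tag{6.1}$$
If $\mu/\ell\to0$ along a subsequence, then taking $|x|$ large in (6.1) gives $H(r)-t=o_{\mathbf P}(\ell)$. This contradicts the definition of $\ell$, so $\ell=O(\mu)$. Applying (6.1) along subsequences on which $y_r$ converges, we find that $(t-H(r))/\mu+y_r\to\xi$ in law. Thus $H(r)$ has a limit law, and Theorem 1.1 applies. □

**7. Potentials satisfying Cramér's condition.** Assume that $\Phi(\kappa)=0$. By strict convexity, $\Phi<0$ on $(0,\kappa)$. The measure
$$\mathcal U(dy)\overset{\rm def}=e^{\kappa y}\int_0^\infty\mathbf P\{\mathbb V_x\in dy\}\,dx$$
equals $\sum_{j\ge1}F^{*j}$, where $F(dy)=e^{\kappa y}\mathbf P\{\mathbb V_{\mathbf e}\in dy\}$ and $\mathbf e$ is as in Section 6. The probability $F$ has mean $\Phi'(\kappa)$, and it is arithmetic exactly when $\mathbb V$ is lattice. We use the renewal theorem on the line (Section XI.9 of [7]) and the bound $\sup_y\mathcal U[y,y+1]<\infty$.

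The tail of $A$ in case (b) is known; see [1] and the references there. Truncated moments of perpetuities with an infinite tilted mean were studied in [9]. We treat all cases through (2.5), an approach indicated in [1].

PROOF OF COROLLARY 1.1. If $\kappa>2$, then $\Phi(2)<0$ and there is nothing to prove. Let $\kappa=2$, so that $\mathbf E[A^2]=\infty$. Write $\mathcal U(y)=\mathcal U(-\infty,y]$, which is at most $-e^y/\Phi(1)$. By (2.5),
$$\mathbf E[(A\wedge x)^2]=2\mathbf E[A\,\mathcal U(\log x-\log A)]=2\mathbf E[A]\,\mathcal U(\log x)+O(1).$$
This tends to infinity, with bounded increments between $x/2$ and $x$. Hence $x^2\mathbf P\{A>x\}$ is bounded, and $\Sigma(x)\sim2\mathbf E[A]\,\mathcal U(\log x)$ is slowly varying. Since $\mathcal U(y)/y\to1/\Phi'(2)$, part (a) follows.

Let $\kappa<2$. Put $\phi(x)=x^2/(1+x)^3$ and $G(v)=e^{(1-\kappa)v}\mathbf E[\phi'(e^vA)]$. The bound $|\phi'(x)|\le2x/(1+x)^3$ gives an integrable majorant of $|G|$ whose logarithm is Lipschitz. So $G$ is directly Riemann integrable. By (2.5) and a beta integral, with $\zeta=\kappa+i\tau$,
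$$\frac{q(\lambda)}{\lambda^\kappa}=\int G(y+\log\lambda)\,\mathcal U(dy),\qquad\int e^{-i\tau v}G(v)\,dv=\frac\zeta2\Gamma(1+\zeta)\Gamma(2-\zeta)\mathbf E[A^{\zeta-1}].\tag{7.1}$$
In particular, $q(\lambda)/\lambda^\kappa$ is bounded. There are three cases as $\lambda\to0$.

- If $\Phi'(\kappa)=\infty$, then $q(\lambda)/\lambda^\kappa\to0$.
- If $\Phi'(\kappa)<\infty$ and $\mathbb V$ is nonlattice, then $q(\lambda)/\lambda^\kappa\to\int G/\Phi'(\kappa)$. By (4.1) and (4.2), $\mathbf P\{A>x\}\sim\mathbf K/(\Phi'(\kappa)x^\kappa)$. This is the first part of (b).
- If $\Phi'(\kappa)<\infty$ and $F$ has span $\delta$, then $q(\lambda)/\lambda^\kappa=G_\delta(\log\lambda)/\Phi'(\kappa)+o(1)$, where $G_\delta(v)=\delta\sum_{j\in\mathbb Z}G(v+j\delta)$.

In the third case, (7.1) and Lemma 2.4 show that no Fourier coefficient of the periodic function $G_\delta$ vanishes. So $G_\delta$ is not constant, and it is positive by (3.4). Hence $q$ is not regularly varying. Moreover, $(R_0)$ fails by (3.6). This proves (c). Part (d) follows from the three cases, the first formula in (4.6) and Theorem 1.2(a).

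Finally, let $\kappa=1$, $\Phi''(1)<\infty$ and $\mathbb V$ nonlattice. For a nonarithmetic law $F$ with mean $\mu_1>0$ and finite second moment $\mu_2$, the sum $\sum_{j\ge0}F^{*j}(-\infty,y]$ is finite and equals $y/\mu_1+\mu_2/(2\mu_1^2)+o(1)$ as $y\to\infty$ (see [18]). Here $\mu_2=\Phi''(1)+2\Phi'(1)^2$. By (2.5) and dominated convergence,
$$\mathbf E[A\wedge x]=\mathbf E[\mathcal U(\log x-\log A)]=\frac{\log x-\mathbf E[\log A]}{\Phi'(1)}+\frac{\Phi''(1)}{2\Phi'(1)^2}+o(1).$$
Substituting $x=a_r=r/\Phi'(1)$ in Theorem 1.1(b) completes (b). □

We end with Example 1.1. There, for $0<\varepsilon<\kappa$,
$$\int e^{-\varepsilon y}\,\mathcal U(dy)=\frac{-1}{\Phi(\kappa-\varepsilon)}=\frac\kappa{\kappa-\varepsilon}\big(\varepsilon^{-1/2}+\kappa^{-1/2}\big).$$
So $\mathcal U$ is the convolution of the law of $-\mathbf e/\kappa$ with $(\pi y)^{-1/2}\mathbf 1_{\{y>0\}}dy+\kappa^{-1/2}\delta_0$. It has a bounded density, equivalent to $(\pi y)^{-1/2}$ at $+\infty$. The function $G$ decays exponentially at $\pm\infty$, because $|\phi'(x)|\le2x^{\beta-1}$ for all $\beta$ near $\kappa$. Hence (7.1) gives $q(1/x)\sim x^{-\kappa}(\pi\log x)^{-1/2}\int G$, and (4.2) gives the announced tail.
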